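\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[The degree bound in the real Jacobian conjecture]{A short proof of the sharp degree bound in the real Jacobian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a polynomial map $F=(p,q):\R^2\to\R^2$ whose Jacobian determinant never vanishes.
Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto proved that $F$ is injective if $\deg p=6$, and that it need not be if $\deg p=7$.
We give a short proof of injectivity that treats all the degrees up to $6$ at once.
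It involves no enumeration of Newton polygons and uses none of the earlier partial results.
We also rederive a counterexample with $\deg p=7$ by a computation that can be checked by hand.
\end{abstract}

\maketitle

\section*{Introduction}
Consider a polynomial map $F=(p,q):\R^2\to\R^2$ satisfying
\begin{equation}\label{jac}
J(p,q)=p_xq_y-p_yq_x\neq 0\quad\text{at every point of }\R^2 .
\end{equation}
The \emph{real Jacobian conjecture} predicted that every such map is a global diffeomorphism.
Pinchuk \cite{P} disproved it with an example in which $\deg p=10$.
Denote by $k$ the least degree that $p$ can have in a counterexample.

Gwo\'zdziewicz \cite{G} proved the conjecture for maps of degree at most $3$.
With no restriction on $q$, the cases $\deg p=3$, $4$ and $5$ were settled in \cite{BS}, \cite{BOO} and \cite{BFOO}.
In the other direction, smaller counterexamples were found in \cite{F} and \cite{BF}, the latter with $\deg p=9$.
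Finally, Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto \cite{BFGO} proved that $k=7$.
Kowalczyk \cite{K} has since applied their method to some polynomials of degree $7$.

The proof of $k\geq7$ in \cite{BFGO} examines several dozen Newton polygons.
It uses toric substitutions, resolution of indeterminacies and the Poincar\'e compactification.
It also depends on the theorem for $\deg p\le 5$, on the theorem for polynomials that are quadratic in one variable \cite{BFM}, and on two criteria for the non-existence of $q$, from \cite{BFOO} and \cite{Gw}.

In this paper we prove $k\geq 7$ directly.
We group the Puiseux roots at infinity of the polynomials $p-c$ into \emph{discs}.
One inequality, \eqref{ineq} below, shows that for $\deg p\leq 6$ a real disc with three or more roots contains half of a line or of a parabola.
This is enough to dispose of such discs.
An Euler characteristic count then leaves at most two pairs of discs with two roots each, and these are excluded by cutting the plane along two level curves.
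The only results we quote are the Newton--Puiseux theorem, the Jordan curve theorem, basic facts on semialgebraic sets, and the surjectivity of injective polynomial maps.

Several ideas come from earlier work, although we prove them in the form we need.
The discs are classical: see the tree model of Kuo and Lu \cite{KL} and the dicritical series of Chau \cite{Ch}.
Lemma~\ref{euler} is a case of S\c{e}kalski's formula \cite{S}.
From \cite{BFGO} we take the idea of combining that formula with a local study of double roots and with the openness of $p$.
Our tongues are versions of the half-Reeb components of \cite{BS,BOO} and of the glacial tongues of \cite{Gw}.
The argument that $q$ is bounded on a tongue, which therefore has no straight border, is from \cite{Gw}.
The idea of comparing the tongues entered by the two halves of one algebraic branch is that of \cite[Theorem~3.5]{BFOO}.
What is new is the uniform reduction in Section~\ref{six} and the concluding argument in Section~\ref{mr}, which together replace the case analysis.

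Section~\ref{fibers} collects general facts on the fibers of $p$.
Section~\ref{discs} introduces discs and Section~\ref{tongues} introduces tongues.
The bound on the degree first appears in Section~\ref{six}, and Section~\ref{mr} proves that $k\geq7$.
Section~\ref{example} proves that $k\le7$.

\section{The fibers of $p$}\label{fibers}
In Sections \ref{fibers}--\ref{mr}, $p:\R^2\to\R$ is a polynomial submersion of degree $d$.

\subsection{Leaves and Jacobian mates}\label{mates}
A \emph{leaf of level $c$} is a connected component of $p^{-1}(c)$, and $N(c)$ is the number of such leaves.
A compact leaf would enclose a critical point.
So every leaf is a properly embedded line, and it has two \emph{ends} at infinity.
We orient the leaves by the Hamiltonian vector field $H=(-p_y,p_x)$, so that each has an \emph{initial} and a \emph{final} end.

A \emph{Jacobian mate} of $p$ is a polynomial $q$ satisfying \eqref{jac}.
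Changing the sign of $q$ if necessary, we always assume $J(p,q)>0$.
Then $q$ is strictly increasing along every leaf.
Hence $F=(p,q)$ is injective if $N\equiv1$.
An injective polynomial map $\R^2\to\R^2$ is surjective \cite{BBR}, so in that case $F$ is a diffeomorphism and $p$ is a trivial fibration.
In particular the \emph{bifurcation set} $B(p)$, the set of values near which $p$ is not a trivial fibration, is then empty.

\subsection{The Euler integral}
Suppose that $g:\R\to\Z$ is constant on each of the open intervals $I_0,\dots,I_l$ into which the points $c_1<\dots<c_l$ divide $\R$. Put
$$
\int g\,d\chi=\sum_{i=1}^l g(c_i)-\sum_{j=0}^l g(I_j).
$$
This number is additive in $g$ and does not depend on the subdivision.
The indicator function of $\R$ or of an open half-line has integral $-1$, and that of a closed half-line has integral $0$.

\begin{lemma}\label{euler}
$\int N\,d\chi=-1$.
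\end{lemma}
\begin{proof}
By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, there is a subdivision such that over each $I_j$ the function $p$ is semialgebraically equivalent to the projection of a product.
So $\R^2$ is the disjoint union of $\sum N(I_j)$ open semialgebraic $2$-cells and $\sum N(c_i)$ open $1$-cells.
The alternating count of cells is the same for all such partitions of a semialgebraic set \cite[Chapter 4]{vdD}, and for $\R^2$ it is $1$.
\end{proof}

\section{Puiseux discs for counting the ends of fibers}\label{discs}
After a linear change of variables and multiplication of $p$ by a constant, we assume that the coefficient of $y^d$ in $p$ is $1$.

\subsection{Roots and ends}
Let $\K$ be the field of Puiseux series $\phi=\sum_{j\le j_0}\phi_jx^{j/n}$, with $n\geq 1$ and $\phi_j\in\C$, that converge for large $x>0$.
The Newton--Puiseux theorem says that $\K$ is algebraically closed.
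We write $\deg\phi$ for the largest exponent in $\phi$, with $\deg 0=-\infty$.
Dots stand for terms with smaller exponents of $x$.
A series is \emph{real} if all its coefficients are real.

We use two copies of $\K$, called \emph{sides}.
A series $\phi$ represents the curve $(x,\phi(x))$ on the \emph{right side} and the curve $(-x,\phi(x))$ on the \emph{left side}, where $x\to+\infty$.
Formulas are written for the right side. For the left side, replace $p(x,y)$ by $p(-x,y)$.
The real series of both sides are cyclically ordered by the way their curves meet a large circle: upwards along the right side, then downwards along the left.

For $c\in\C$, the polynomial $p-c$ has $d$ roots $y_1,\dots,y_d\in\K$ on each side, counted with multiplicity.
They satisfy $\deg y_i\le1$, since otherwise the term $y^d$ could not cancel.
Let $c$ be real.
As $p$ is monic in $y$, the coordinate $|x|$ tends to infinity along every end.
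So we may identify the ends of level $c$ with the real roots of $p-c$ on the two sides.
Along a real root $\alpha$ we have $p_x+p_y\alpha'=0$, and hence $p_y\ne0$. Thus \emph{real roots are simple}.

\subsection{Discs}
Let $\phi\in\K$ satisfy $\deg p(x,\phi)\le0$.
Write $p(x,\phi+u)=\sum_{j=0}^d a_ju^j$, and let $\rho$ be the largest rational number such that
\begin{equation}\label{coeff}
\deg a_j\le -j\rho\quad\text{for all } j.
\end{equation}
Since $a_d=1$, we have $\rho\le0$. By the choice of $\rho$,
\begin{equation}\label{lead}
p(x,\phi+sx^\rho)=P(s)+\cdots
\end{equation}
for a nonconstant polynomial $P\in\C[s]$.
The remainder is a polynomial in $s$ whose coefficients tend to $0$ as $x\to+\infty$.

\begin{definition}
The set $D=\{\psi\in\K:\deg(\psi-\phi)\le\rho\}$ is a \emph{disc} of $p$.
Its \emph{radius} is $\rho$ and its \emph{multiplicity} is $m=\deg P$.
We denote the leading coefficient of $P$ by $\kappa$.
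\end{definition}

We have $\deg p(x,\psi)\le 0$ for $\psi\in D$, while $\deg p(x,\phi+sx^{\rho'})>0$ for $\rho'>\rho$ and generic $s\in\C$.
So $D$ is a maximal ball, for the ultrametric given by $\deg$, on which $\deg p\le0$.
Consequently distinct discs are disjoint, and every root of every $p-c$ lies in a disc.
Replacing $\phi$ by another element of $D$ only translates the variable of $P$.

\begin{lemma}\label{roots}
Let $D$ be a disc, let $c\in\C$, and let $y_1,\dots,y_d$ be the roots of $p-c$ on the side of $D$.
\begin{enumerate}[label={\textnormal{(\roman*)}}]
\item Exactly $m$ of the $y_i$ lie in $D$. They have the form $\phi+s_ix^\rho+\cdots$, where the $s_i$ are the roots of $P-c$.
In particular, the multiplicities of the discs on one side add up to $d$.
\item We have $\prod_{y_i\notin D}(\phi-y_i)=\kappa x^{-m\rho}+\cdots$. In particular,
\begin{equation}\label{ineq}
-m\rho=\sum_{y_i\notin D}\deg(\phi-y_i)\le d-m .
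\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the factorization $p(x,\phi+sx^\rho)-c=\prod_i(\phi-y_i+sx^\rho)$.
If $y_i=\phi+s_ix^\rho+\cdots$ lies in $D$, the leading term in $x$ of the $i$th factor is $(s-s_i)x^\rho$.
Otherwise it is the leading term of $\phi-y_i$.
By \eqref{lead}, the product of these leading terms is $P(s)-c$.
This gives everything but the inequality.
Since $D$ contains a root and $\rho\le0$, we have $\deg\phi\le1$. So each term of the sum in \eqref{ineq} is at most~$1$.
\end{proof}

\subsection{Real discs}\label{realdiscs}
A disc is \emph{real} if it contains a real series.
It is then stable under complex conjugation, and we take $\phi$ and $P$ real.
The real series in it form an arc of the cyclic order, so the real discs are cyclically ordered too.
Let $N_D(c)$ be the number of ends of level $c$ in $D$. Summing over the real discs of both sides, we get
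\begin{equation}\label{sum}
2N=\sum_D N_D .
\end{equation}
Since real roots are simple and the others come in conjugate pairs, $N_D(c)\equiv m \pmod 2$.
In Lemma~\ref{roots}(i), a non-real $s_i$ gives a non-real root.
A simple real $s_i$ gives a root equal to its own conjugate, that is, an end.

\begin{definition}
A real disc $D$ is \emph{regular} if $N_D\equiv1$.
A disc $D$, real or not, is \emph{double} if $m=2$.
In that case we write $P=\kappa(s-s_0)^2+c_D$ and call $c_D$ the \emph{level} of $D$.
The \emph{center} of a double disc is the mean of the two roots of $p-c_D$ in it.
The \emph{sign} of a real double disc is the sign of $\kappa$.
\end{definition}

Real discs with $m=1$ are regular, and regular discs have odd multiplicity.
A real double disc has a real center, and
\begin{equation}\label{double}
N_D(c)=\begin{cases}
2&\text{if }\kappa(c-c_D)>0,\\
0\text{ or }2&\text{if }c=c_D,\\
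0&\text{if }\kappa(c-c_D)<0.
\end{cases}
\end{equation}
In the first case $s_0$ lies strictly between the roots of $P-c$.
So the ends of level $c_D$ in $D$, if there are any, lie between the two ends of level $c$.

\begin{lemma}\label{signs}
Assume that every real disc is regular or double.
Then each of the two arcs between a positive and a negative double disc contains a regular disc.
\end{lemma}
\begin{proof}
By Lemma~\ref{roots}(ii), the sign of a real double disc is $(-1)^h$, where $h$ is the number of ends of level $0$ above it on its side.
Modulo $2$, this $h$ is the number of regular discs above it on its side.
So one of the two arcs contains an odd number of regular discs.
So does the other, because the total number of regular discs is even by \eqref{sum}.
\end{proof}

\subsection{Twins}\label{twins}
Let $\sigma$ be the automorphism of $\K$ that multiplies the coefficient of $x^r$ by $e^{\pi\mathrm{i}r}$.
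It preserves degrees and constant terms, and
\begin{equation}\label{sigma}
\sigma\big(g(x,\phi)\big)=g(-x,\sigma\phi)
\end{equation}
for every polynomial $g$.
We regard $\sigma\phi$ as lying on the side opposite to $\phi$.
Then $\sigma$ maps roots of $p-c$ to roots of $p-c$, and it maps the discs of each side bijectively to those of the other, replacing $P(s)$ by $P(e^{-\pi\mathrm{i}\rho}s)$.
It preserves radii, multiplicities and levels, and it sends centers to centers.

Let $D$ be a real double disc with center $\eta$, and let $n$ be the least common denominator of the exponents in $\eta$.
The map $\sigma^n$ multiplies the coefficient of $x^{j/n}$ by $(-1)^j$.
Hence $D'=\sigma^nD$ is a real double disc of the same level, and $D''=D$.
We call $D'$ the \emph{twin} of $D$.
It differs from $D$: if $n$ is odd it lies on the other side, and if $n$ is even some odd $j$ occurs in $\eta$, so that the centers differ.
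By \eqref{sigma}, a polynomial with a finite limit along the center of $D$ has the same limit along the center of $D'$.

\section{Tongues for eliminating Jacobian mates}\label{tongues}

\begin{definition}
Let $\alpha<\beta$ be consecutive real roots of $p-c$ on one side.
They are the \emph{borders} of a \emph{tongue} if $p(x,y)\to c$ as $x\to+\infty$, uniformly for $\alpha(x)\le y\le\beta(x)$.
\end{definition}

\begin{lemma}\label{tongue}
Let $q$ be a Jacobian mate of $p$, and let $\alpha$ and $\beta$ be the borders of a tongue.
Then $q$ is bounded on $T=\{x\ge R,\ \alpha(x)\le y\le\beta(x)\}$ for large $R$.
Let $b$ be the limit of $q$ along $(\alpha+\beta)/2$.
Then one border is the final end of a leaf on which $q<b$, and the other is the initial end of a leaf on which $q>b$.
\end{lemma}
\begin{proof}
Take $R$ so large that $p\ne c$ on $T$ away from the borders, and let $S$ be the segment $T\cap\{x=R\}$.
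The derivative $p_y$ is nonzero at the endpoints of $S$, and it has opposite signs there.
So $H$ points to the right at one endpoint $a^-$ and to the left at the other endpoint $a^+$.

Let $z$ be an interior point of $T$.
The set $T\cap p^{-1}(p(z))$ is compact and misses the borders.
Hence the leaf through $z$, followed backwards and forwards from $z$, reaches $S$ for the first time at points $z^-$ and $z^+$. We have
$$
q(z^-)<q(z)<q(z^+),
$$
so $q$ is bounded on $T$.

Now let $z\to\infty$ along $(\alpha+\beta)/2$.
Then $p(z^\pm)=p(z)\to c$, so the points $z^\pm$ can accumulate only at the endpoints of $S$.
The first component of $H$ is nonnegative at $z^-$ and nonpositive at $z^+$.
Therefore $z^\pm\to a^\pm$, and $q(a^-)\le b\le q(a^+)$.
The border through $a^-$ is a final end, and the border through $a^+$ is an initial end.
Since $R$ can be arbitrarily large and $q$ strictly increases along leaves, the lemma follows.
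\end{proof}

We call $b$ the \emph{height} of the tongue.

\begin{corollary}\label{heights}
Assume that $p$ has a Jacobian mate.
If the initial end of a leaf borders a tongue of height $b_1$ and its final end borders a tongue of height $b_2$, then $b_1<b_2$. \qed
\end{corollary}

Let $D$ be a real double disc with $N_D(c_D)=2$.
Its two ends of level $c_D$ both have the form $\phi+s_0x^\rho+\cdots$, so by \eqref{lead} they are the borders of a tongue.
We then say that $D$ \emph{carries a tongue}, and we speak of the borders and the height of $D$.
The height is the limit of $q$ along the center of $D$.
Hence \emph{twins that both carry tongues have the same height}.

\section{Discs and tongues in degree at most six}\label{six}
In this section we assume that $d\le6$, that $p$ has a Jacobian mate $q$, and that $N\not\equiv1$.
A polynomial in one variable without real critical points is a bijection of $\R$.
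So the last assumption implies that no polynomial change of coordinates makes $p$ depend on a single variable.

\begin{lemma}\label{line}
Let $D$ be a disc of radius $\rho\ge-1$ that contains a real series with integer exponents. Then $D$ is regular.
\end{lemma}
\begin{proof}
The polynomial part $\ell$ of that series has degree at most $1$, and it lies in $D$ because $\rho\ge-1$.
After the affine substitution $y\mapsto y+\ell(x)$, we may take $\phi=0$.
Then $p=\sum a_j(x)y^j$, where the $a_j$ are polynomials satisfying \eqref{coeff}.
Thus $a_0$ is a constant, which we may take to be $0$, and the $x$-axis is a leaf.
We have $\deg a_1\le1$, and $a_1$ has no real zeros because $\nabla p(x,0)=(0,a_1(x))$.
So $a_1$ is a nonzero constant.
Also $\rho<0$, since otherwise $p$ would depend on $y$ alone.

The polynomial $P$ comes from the monomials $\lambda x^iy^j$ of $p$ with $i+j\rho=0$.
Fix the one with the least $j$. By the above, $i\ge1$ and $j\ge2$. On the two sides we have
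$$
P_\pm(s):=\lim_{x\to+\infty}p(\pm x,sx^\rho)=(\pm1)^i\lambda s^j+O(s^{j+1}).
$$

On neither side does $p$ have a nonzero real root of degree less than $\rho$.
Indeed, otherwise there would be such a root consecutive to the root $0$, and by \eqref{lead} the two would border a tongue.
By Lemma~\ref{tongue}, the polynomial $q(x,0)$ would be bounded on a half-line, and hence constant.
But $q$ is strictly monotone on the $x$-axis.

The roots of degree exactly $\rho$ have their leading coefficients among the finitely many nonzero roots of $P_\pm$.
So for small $s\neq 0$ and large $x$, the polynomial $p(\pm x,y)/y$ has no zeros between $y=0$ and $y=sx^\rho$.
Its value at $y=0$ is $a_1$.
Therefore $(\pm1)^i\lambda s^{j-1}$ has the sign of $a_1$, on both sides and for both signs of $s$.
It follows that $i$ is even and $j$ is odd.
As $i\ge 1$, $j\ge 2$ and $i+j\le6$, we get $(i,j)=(2,3)$.

Hence $\rho=-2/3$, and $P=\lambda s^3$ because $x^4y^6$ has degree greater than $6$.
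For $c\ne0$, the polynomial $P-c$ has exactly one real root, which is simple, so $N_D(c)=1$.
For $c=0$, the three roots in $D$ have degree less than $\rho$, so $0$ is the only real one, and $N_D(0)=1$.
\end{proof}

\begin{theorem}\label{structure}
Every real disc is regular or double.
\end{theorem}
\begin{proof}
Let $D$ be a real disc with $m\ge3$. By \eqref{ineq},
$$
\rho\ge-\frac{d-m}{m}\ge-1 .
$$
The mean $\eta$ of the roots of $p$ in $D$ is a real element of $D$.
The automorphism $\tau=\sigma^2$ permutes the roots of $p$, and the discs, on the side of $D$.
If $\tau D=D$, then $\tau\eta=\eta$. So $\eta$ has integer exponents, and $D$ is regular by Lemma~\ref{line}.

Suppose that $\tau D\ne D$.
Then $m=3$, $d=6$, and $D$ and $\tau D$ are the only discs on their side.
Thus $\tau^2\eta=\eta$, and the exponents in $\eta$ lie in $\frac12\Z$.
The largest one that is not an integer is $\delta=\deg(\eta-\tau\eta)$.
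Formula \eqref{ineq} gives $-3\rho=3\delta$.
As $-1\le\rho\le0$, we obtain $\delta=1/2$ and $\rho=-1/2$.
So $\eta=ax+bx^{1/2}+c+\cdots$ with $b\ne0$, and $D$ contains $ax+b\sqrt{x-X}+c$ for every $X\in\R$.
Consider the polynomial change of coordinates
$$
x=X+Y^2,\qquad y=a(X+Y^2)+bY+c .
$$
For every fixed $X$, the polynomial $p$ is bounded as $Y\to+\infty$.
Hence $p$ depends on $X$ alone, which we have excluded.
\end{proof}

\section{The main result and its proof}\label{mr}

\begin{theorem}\label{main}
If a polynomial submersion $p:\R^2\to\R$ of degree at most $6$ has a Jacobian mate, then $N\equiv1$ and $B(p)=\emptyset$.
\end{theorem}

In view of Section~\ref{mates}, this gives $k\ge7$:

\begin{corollary}\label{cmain}
Every polynomial map $(p,q):\R^2\to\R^2$ that satisfies \eqref{jac} and has $\deg p\le6$ is a global diffeomorphism.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
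By Section~\ref{mates} it is enough to prove that $N\equiv 1$.
Suppose not. By Theorem~\ref{structure}, every real disc is regular or double.

\medskip\noindent
\emph{Step 1. There are exactly two regular discs, and every real double disc carries a tongue.}

Let $r$ be the number of regular discs, and let $v$ be the number of real double discs that carry no tongue.
For a real double disc $D$, formula \eqref{double} shows that $N_D$ is twice the indicator function of a half-line with endpoint $c_D$.
This half-line is closed if $D$ carries a tongue, and open otherwise.
Integrating \eqref{sum} and using Lemma~\ref{euler}, we get
$$
r+2v=2 .
$$
Suppose that $r=0$ and $v=1$.
Then $p(\R^2)$ is the union of these half-lines, and by Lemma~\ref{signs} they all point in the same direction.
The only open one is contained in the closed half-line of the twin disc.
So $p(\R^2)$ is a closed half-line, which is impossible because $p$ is an open map.
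Thus $r=2$ and $v=0$.

\medskip
From now on, \emph{border} means a border of a real double disc. All the other ends are called \emph{free}.

\medskip\noindent
\textbf{Claim.}
Let $\Omega$ be a union of leaves, and let $c$ be the level of a real double disc.
If $\Omega$ contains all the borders of level $c$, then it contains four distinct leaves of level $c$, each of which joins a border to a free end.

\smallskip
Indeed, among the real double discs of level $c$, choose twins of greatest height.
Each has a border that is the initial end of a leaf.
By Corollary~\ref{heights}, the final ends of these two leaves are free.
In the same way, twins of least height give two leaves whose final ends are borders and whose initial ends are free.
These four leaves are distinct and lie in $\Omega$.

\medskip\noindent
\emph{Step 2. There are exactly two pairs of twins. They have different levels, and they alternate in the cyclic order.}

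There is a real double disc, since otherwise $N\equiv1$ by \eqref{sum}.
If all the real double discs had the same level, the only free ends of that level would be the two in the regular discs.
This contradicts the Claim with $\Omega=\R^2$.
So there are at least two pairs of twins, with different levels.

On the other hand, a regular disc and its image under $\sigma$ give a disc of odd multiplicity on each side.
As $d\le6$, each side has at most two double discs, real or not.
Hence each side has exactly two, and all four are real.
If $\eta$ is the center of one of them, then $\eta$ and $\sigma\eta$ are both real.
So $\eta$ has integer exponents, and $\sigma\eta$ is the center of the twin.

Let $\eta_1$ and $\eta_2$ be the two centers on the right side, and let $\rho$ be the radius of the disc of $\eta_1$.
This disc is not regular, so $\rho<-1$ by Lemma~\ref{line}.
Two of the roots outside it lie in the disc of $\eta_2$, and each of the other $d-4$ contributes at most $1$ to the sum in \eqref{ineq}. Therefore
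$$
2<-2\rho\le2\deg(\eta_1-\eta_2)+2 .
$$
So $\deg(\eta_1-\eta_2)=1$, and the differences $\eta_1-\eta_2$ and $\sigma\eta_1-\sigma\eta_2$ have opposite signs.
The pair that is lower on the right side is thus higher on the left side, which means that the two pairs alternate.

\medskip\noindent
\emph{Step 3. The contradiction.}

Call the pairs $D,D'$ and $E,E'$, with $c_D<c_E$.
By \eqref{double}, the free ends of level $c_D$ are the two in the regular discs and two in each negative disc among $E,E'$.
Those of level $c_E$ are the two in the regular discs and two in each positive disc among $D,D'$.
By the Claim, we may therefore assume that $D$ is positive and $E$ is negative.
If $D'$ were positive and $E'$ negative as well, Lemma~\ref{signs} would give four regular discs.
So either $E'$ contains no end of level $c_D$, or $D'$ contains no end of level $c_E$.
Exchanging the names of the pairs if necessary, we arrive at the following situation, in which the order of the levels plays no further role:
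\begin{itemize}
\item $E$ contains two ends $\beta_1,\beta_2$ of level $c_D$, and $E'$ contains none;
\item $D$ and $E$ have opposite signs, so there is a regular disc on the arc between them that avoids $D'$ and $E'$.
\end{itemize}

There are then exactly four free ends of level $c_D$.
By the Claim, each is joined by a leaf to a border.
So there are distinct leaves $\gamma_1,\gamma_2$ joining $\beta_1,\beta_2$ to borders $\alpha_1,\alpha_2$ in $D\cup D'$.
By the Jordan curve theorem, these leaves cut the plane into three regions, each of which is a union of leaves.
Let $\Omega$ be the region between $\gamma_1$ and $\gamma_2$.
The ends in $\Omega$ are those on two open arcs: the arc inside $E$ between $\beta_1$ and $\beta_2$, and the arc $I$ between $\alpha_1$ and $\alpha_2$ that avoids $E$.
By the observation after \eqref{double}, the ends of level $c_E$ on the first arc are exactly the two borders of $E$.

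\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!15] (0:2) arc (0:180:2) to[out=0,in=90] (262:2)
  arc (262:278:2) to[out=90,in=180] (0:2);
\draw (0,0) circle (2);
\foreach \a in {0,90,180,270}
  \draw[line width=2.5pt] ({\a-15}:2) arc ({\a-15}:{\a+15}:2);
\draw[thick] (180:2) to[out=0,in=90] (262:2);
\draw[thick] (278:2) to[out=90,in=180] (0:2);
\fill (225:2) circle (2.5pt);
\node at (180:2.4) {$D$};
\node at (0:2.4) {$D'$};
\node at (270:2.35) {$E$};
\node at (90:2.35) {$E'$};
\node at (45:2.3) {$I$};
\node[below left] at (225:2) {\small regular};
\node at (0,0.6) {$\Omega$};
\node at (-1.05,-0.85) {$\gamma_1$};
\node at (1.05,-0.85) {$\gamma_2$};
\end{tikzpicture}
\end{center}
\caption{The region $\Omega$ when $\alpha_1$ and $\alpha_2$ lie in different discs.}\label{fig}
\end{figure}

Suppose that $\alpha_1$ and $\alpha_2$ lie in the same disc.
Then they border a tongue, on which $p\to c_D$, so $I$ contains no end of level $c_E$.
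The two borders of $E$ must then be the ends of a single leaf, contrary to Corollary~\ref{heights}.

So $I$ runs from a border of $D$ to a border of $D'$, and by Step~2 it passes through $E'$. See Figure~\ref{fig}.
Thus $\Omega$ contains all the borders of level $c_E$, and by the Claim there are at least four free ends of level $c_E$ on $I$.
If $D$ contains two ends of level $c_E$, its borders lie between them, so at most one of them is on $I$.
The same holds for $D'$.
Finally, $I$ contains at most one regular disc, because the one between $D$ and $E$ lies outside $I$.
This gives at most three free ends of level $c_E$ on $I$, a contradiction.
\end{proof}

\section{The example}\label{example}
We now show that $k\le7$. The notation of this section is independent of the previous ones. Put
$$
t=1+xy,\qquad u=1+xt,\qquad v=y+t^2,\qquad p=uv .
$$
This polynomial $p$ has degree $7$.
Up to a constant it was introduced in \cite{BF}, and a Jacobian mate for it was first found in \cite{BFGO}.
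The auxiliary polynomial $w$ below and the formulas for $f$ and $\partial w$ are from \cite{BFGO}, and our choice of $q_0$ was guided by the mate given there.
As in Pinchuk's construction \cite{P}, we make the Jacobian a sum of squares by adding a correction term, which we do not need to compute.

Write $\partial g=J(p,g)$, and let
$$
w=tu,\qquad z=2w-1,\qquad f=up .
$$

\begin{lemma}\label{identities}
We have $ft=wp$, \ $f=p+w^2-w$, \ $\partial t=zt-p$ \ and \ $\partial w=-f$.
\end{lemma}
\begin{proof}
The first identity is clear.
Since $xv=w-1$, we have $f-p=xt\cdot uv=w(w-1)$.
For the other two, use the coordinates $(x,t)$ on $x\ne0$. In them $J(g,h)=x(g_xh_t-g_th_x)$, $w=t+xt^2$, and
$$
p=(t+1/x)(w-1)=xt^3+2t^2-t+(t-1)/x .
$$
Hence $\partial t=xp_x=xt^3-(t-1)/x=zt-p$, and
\[
\partial w=(w-1)\,J(t+1/x,\,t+xt^2)=-(w-1)u^2/x=-f . \qedhere
\]
\end{proof}

\begin{lemma}\label{squares}
Let $q_0=z^5t^2-3z^3pt$, let $r=-2-\frac{49}{8}z$, and let
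$$
M_0=z^3t-\big(2+\tfrac74z\big)zp,\qquad M=M_0+\tfrac14(1-w)rf .
$$
There is a real polynomial $C$ in two variables such that $q=q_0+C(p,w)$ satisfies
$$
J(p,q)=2M^2+z^2p^2+f^2 .
$$
\end{lemma}
\begin{proof}
Since $\partial\big(C(p,w)\big)=-fC_w(p,w)$, every element of the vector space $V=f\,\R[p,w]$ has the form $\partial\big(C(p,w)\big)$.
As $f^2\in V$, it is enough to prove that $\partial q_0\equiv2M^2+z^2p^2$ modulo $V$.

By Lemma~\ref{identities}, $\partial z=-2f$ and $2ft=(z+1)p$. So
$$
\partial(z^5t^2)=2z^6t^2-(5+7z)z^4pt,\qquad
\partial(z^3pt)=z^4pt-(3+4z)z^2p^2 ,
$$
and therefore
$$
\partial q_0=2z^6t^2-(8+7z)z^4pt+(9+12z)z^2p^2=2M_0^2+z^2p^2+rz^3p^2 .
$$
On the other hand, $ft=wp$ and $w(1-w)=p-f$ give, modulo $V$,
\[
2M^2-2M_0^2\equiv(1-w)r\,fM_0\equiv rz^3p\,w(1-w)\equiv rz^3p^2 . \qedhere
\]
\end{proof}

\begin{corollary}\label{last}
The polynomial map $(p,q)$, in which $\deg p=7$, satisfies \eqref{jac} and is not injective.
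\end{corollary}
\begin{proof}
Suppose that $J(p,q)$ vanishes at some point.
There $f=u^2v=0$, so $p=0$ and $w^2=w$.
Thus $z=\pm1$, and $0=M=z^3t$ gives $t=0$.
But then $xy=-1$, $u=1$ and $p=y\ne0$, a contradiction.

At both points $(-1,0)$ and $(1,-2)$ we have $u=0$ and $t^2=1$, so that $p=w=0$ and $z=-1$.
Hence both points are mapped to $(0,\,C(0,0)-1)$.
\end{proof}

\end{document}
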